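\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\fin}{\mathsf{Fin}}
\newcommand{\ED}{\mathcal{ED}}
\newcommand{\EDf}{\mathcal{ED}_{\mathrm{fin}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\w}{\mathbf w}
\newcommand{\conc}{{}^\frown}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lf}{lf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\suc}{suc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Coll}{Coll}

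\title{Higher dimensional mad families form a strict hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E15, 03E25, 03E35}
\keywords{Mad families, iterated Fr\'echet ideals, Fubini products, Solovay's model, amalgamation}

\begin{document}

\begin{abstract}
Assuming the consistency of an inaccessible cardinal, we determine all implications in $\ZF+\DC$ between the statements ``there is an infinite $\mathcal I$-mad family'', where $\mathcal I$ is a transfinitely iterated Fr\'echet ideal. These statements are linearly ordered by the dimension of the ideal, and each of the $\omega_1$ many dimensions gives a different statement. In particular, there can be an infinite $\fin\otimes\fin$-mad family while there is no infinite mad family.
\end{abstract}

\maketitle

\section{Introduction}

The Ramsey property and $\mathsf{AD}^+$ rule out infinite maximal almost disjoint (``mad'') families for the Fr\'echet ideal and for all of its iterated Fubini products at once. This leaves open whether the mad families of these products, the \emph{higher dimensional mad families}, are new objects, or whether an ordinary mad family can always be extracted from one of them. We show that they are new in every dimension, finite or transfinite.

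\subsection*{(A) Background}
Let $\mathcal I$ be an ideal on a countable set, and call a set \emph{positive} if it is not in $\mathcal I$. A family of positive sets is \emph{$\mathcal I$-almost disjoint} if the intersection of any two distinct members is in $\mathcal I$. It is \emph{$\mathcal I$-mad} if moreover every positive set has positive intersection with some member. For the ideal $\fin$ of finite sets these are the usual mad families. Let $\mathfrak F$ be the class of ideals generated from $\fin$ by Fubini products over $\fin$. It contains $\fin^2=\fin\otimes\fin$ and the further iterates $\fin^\alpha$ for $1\le\alpha<\omega_1$.

Mathias \cite{mathias} proved that no infinite mad family is analytic. T\"ornquist \cite{toernquist} showed that there are none in Solovay's model, Neeman and Norwood \cite{nn} that there are none under $\mathsf{AD}^+$, and Horowitz and Shelah \cite{hs} that their non-existence is consistent with $\ZF+\DC$ relative to $\ZFC$ alone. The first three results were extended to higher dimensions by Bakke Haga, Schrittesser and T\"ornquist \cite{hst}. The following theorem was proved by Schrittesser and T\"ornquist \cite{pnas,st} under a uniformization hypothesis, which He, Luo and Zhang \cite{hlz} removed.

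\begin{thm}[$\ZF+\DC$; \cite{st,hlz}]\label{t.ramsey}
If all sets have the Ramsey property, then there is no infinite $\fin^\alpha$-mad family, for any $1\le\alpha<\omega_1$.
\end{thm}

The same is shown in \cite{hlz} for the eventually different ideals $\ED$ and $\EDf$.

\subsection*{(B) The role of the dimension}
A mad family $\mathcal A$ yields the $\fin^2$-mad family $\{A\times\omega\mid A\in\mathcal A\}$, and more generally one can always pass from a lower dimension to a higher one \cite{survey}. Much less is known about the opposite direction. Let $\mathfrak a_\alpha$ be the least size of an infinite $\fin^\alpha$-mad family. Raghavan and Stepr\=ans \cite{rs} proved in $\ZFC$ that $\min(\mathfrak a,\mathfrak s)\le\mathfrak a_\alpha\le\mathfrak a$, and Schrittesser \cite{survey} asks whether $\mathfrak a_2<\mathfrak a$ is consistent. He also asks, for maximal discrete sets in general, when the existence of one kind implies the existence of another in $\ZF$. To our knowledge, no two ideals in $\mathfrak F$ have been separated in either sense. We settle the choiceless problem for infinite mad families over the whole class $\mathfrak F$. The first case is this:

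\begin{thm}\label{t.main1}
If an inaccessible cardinal is consistent, then so is $\ZF+\DC+{}$``there is an infinite $\fin^2$-mad family, but no infinite mad family''. The same holds with $\ED$ or $\EDf$ in place of $\fin^2$.
\end{thm}

Every ideal in $\mathfrak F$ is given by a well-founded tree, from which one reads off a countable ordinal, its \emph{dimension} (\S\ref{ss.ideals}). The dimension of $\fin^\alpha$ is $\alpha$. Our main theorem is the following.

\begin{thm}\label{t.main2}
Let $W$ be Solovay's model and let $1\le\alpha<\omega_1^W$. There is a $\sigma$-closed forcing extension of $W$ which satisfies $\ZF+\DC$ and in which, for every $\mathcal I\in\mathfrak F$,
\[
\text{there is an infinite $\mathcal I$-mad family}\iff\dim\mathcal I\ge\alpha.
\]
\end{thm}

\begin{cor}\label{c.intro}
Let $\mathcal I,\mathcal J\in\mathfrak F$, and consider the implication ``if there is an infinite $\mathcal I$-mad family, then there is an infinite $\mathcal J$-mad family''.
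\begin{enumerate}
\item If $\dim\mathcal I\le\dim\mathcal J$, it holds in $\ZF$.
\item If $\dim\mathcal I>\dim\mathcal J$ and both ideals are coded in $W$, it fails in an extension of $W$ satisfying $\ZF+\DC$.
\end{enumerate}
\end{cor}

Thus the conclusions of Theorem~\ref{t.ramsey} form a strictly increasing $\omega_1$-sequence of consequences of the Ramsey property. None of them follows from those of lower dimension.

\subsection*{(C) The method}
We add the desired family to $W$ by countable approximations. Conditions also carry promises which force later members of the family to be sparse. To show that no mad family $\tau$ of lower dimension appears, we find two compatible conditions which put distinct sets with positive intersection into $\tau$.

This outline comes from the work of Larson and Zapletal \cite{lz1}, \cite[Chapter~14]{lz2}. They add a mad family to Solovay's model using side conditions, and they exclude mad families from balanced extensions by amalgamating two generic copies of a condition. As in their argument and in \cite{mathias}, we use selective ultrafilters disjoint from an almost disjoint family.

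The new difficulty is that the two copies must intersect as far as $\tau$ is concerned, yet be almost disjoint as far as the generic family is concerned. Our promises are orthogonal sequences in $\ell^2$. Given a node at which the copies are to intersect, the promises ensure that each member of the generic family has at most one point tied to that node, its \emph{marker}. The Hahn--Banach theorem then allows us to keep the copies apart everywhere except at markers (Theorem~\ref{t.amalg}). Finally, a tree of rank less than $\alpha$ does not supply enough markers to fill a $\fin^\alpha$-positive set.

\subsection*{Organization of the paper}
In \S\ref{s.prelim} we fix notation and reduce the non-existence of mad families to an amalgamation property. The amalgamation theorem is proved in \S\ref{s.trains}. We apply it in \S\ref{s.2D} to prove Theorem~\ref{t.main1}. The general case, which needs a second kind of promise, is treated in \S\ref{s.general}.

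\section{Background material and notation}\label{s.prelim}

\subsection{The ideals and their dimension}\label{ss.ideals}
A \emph{Fr\'echet tree} is a non-empty well-founded tree $T\subseteq\omega^{<\omega}$ in which every node is a leaf or has infinitely many children. We write $\lf(T)$ for the set of leaves, $\ch_T(s)$ for the set of children of $s$, and $\suc_T(s)=\{i\mid s\conc i\in T\}$. For $Z\subseteq\omega^{<\omega}$ let $Z(s)=\{t\mid s\conc t\in Z\}$. A \emph{full subtree} of $T$ is a Fr\'echet tree $X\subseteq T$ with $\lf(X)\subseteq\lf(T)$.

The ideal $\fin_T$ on $\lf(T)$ consists of the sets which do not contain $\lf(X)$ for any full subtree $X$. If $T\neq\{\emptyset\}$, then $Z$ is positive if and only if $Z(\langle i\rangle)$ is $\fin_{T(\langle i\rangle)}$-positive for infinitely many $i$. So every ideal in $\mathfrak F$ has the form $\fin_T$ with $T\ne\{\emptyset\}$. We regard it as given together with such a tree.

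Let $\rk_T$ be the usual rank function, with value $0$ at the leaves. Define $\dim_T(s)=0$ for leaves, and otherwise
\[
\dim_T(s)=\min_n\ \sup\{\dim_T(s\conc i)+1\mid i\in\suc_T(s),\ i\ge n\}.
\]
The \emph{rank} of $T$ is $\rk_T(\emptyset)$, and the \emph{dimension} of $T$ and of $\fin_T$ is $\dim_T(\emptyset)$.

Only finitely many children $s'$ of a node $s$ satisfy $\dim_T(s')\ge\dim_T(s)$. Deleting all such children and their descendants leaves a full subtree $T^-$, whose rank and dimension functions both agree with $\dim_T$. Every full subtree of $T$ has a leaf in $T^-$, so $\lf(T)\setminus\lf(T^-)\in\fin_T$. For questions about mad families we may therefore replace $T$ by $T^-$.

Let $T_0=\{\emptyset\}$. For $0<\alpha<\omega_1$ let $T_\alpha$ be a tree with $T_\alpha(\langle i\rangle)=T_{\alpha_i}$ for all $i$, where $(\alpha_i)_i$ is constantly $\alpha-1$ or increases to the limit $\alpha$. Put $\fin^\alpha=\fin_{T_\alpha}$. By induction, $T_\alpha$ has dimension $\alpha$, and \emph{every full subtree of $T_\alpha$ has rank $\alpha$}.

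The next lemma is a form of the tree embedding lemma of \cite{survey}.

\begin{lem}[$\ZF$]\label{l.up}
Suppose $1\le\dim T\le\dim T'$. If there is an infinite $\fin_T$-mad family, then there is an infinite $\fin_{T'}$-mad family.
\end{lem}
\begin{proof}
We may assume $T=T^-$. If $\gamma<\dim_{T'}(t)$, then infinitely many children of $t$ have dimension at least $\gamma$. Hence we can recursively define an injection $h\colon T\to T'$ which sends the root to the root, sends children of $s$ to children of $h(s)$, and satisfies $\dim_{T'}(h(s))\ge\dim_T(s)$.

For $A\subseteq\lf(T)$ let $A^*$ be the set of leaves of $T'$ which extend an element of $h[A]$. For $Z\subseteq\lf(T)^*$ let $Z_*$ be the set of $s\in\lf(T)$ such that $Z(h(s))$ is positive. By induction on rank, $Z$ is positive if and only if $Z_*$ is. Moreover $(A^*)_*=A$ and $(A^*\cap Z)_*=A\cap Z_*$. So if $\mathcal A$ is $\fin_T$-mad, then the sets $A^*$ for $A\in\mathcal A$ form a $\fin_{T'}$-mad family once we add the complement of $\lf(T)^*$, should it be positive.
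\end{proof}

\subsection{Solovay's model}
Let $\kappa$ be inaccessible in $L$, and let $W$ be the $L(\mathbb R)$ of a $\Coll(\omega,{<}\kappa)$-generic extension of $L$. Then $W\models\ZF+\DC$, and each element of $W$ is definable in $W$ from a real and an ordinal. We work in $W$ unless stated otherwise. A $\sigma$-closed forcing over $W$ preserves $\DC$ and adds no countable sequences of elements of $W$.

The letter $V$ always denotes a model $L[c]$ for a real $c\in W$. It satisfies $\ZFC+\CH$. A set is \emph{$V$-definable} if it is definable in $W$ from parameters in $V$. We use the following standard consequences of \cite{solovay}.

\begin{facts}\label{f.solovay}\
\begin{enumerate}
\item Every set in $V$ of rank less than $\kappa$ is countable in $W$.
\item Every real of $W$ lies in $V[H]$ for some $\lambda<\kappa$ and some $V$-generic $H\subseteq\Coll(\omega,\lambda)$ in $W$.
\item For each formula $\varphi$ there is a formula $\varphi^*$ such that for all such $H$ and all $z\in V[H]$, we have $W\models\varphi(z)$ if and only if $V[H]\models\varphi^*(z)$.
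\item Every $V$-definable subset of $V$ belongs to $V$.
\end{enumerate}
\end{facts}

\subsection{Selective ultrafilters and frames}
A non-principal ultrafilter $U$ on $\omega$ is \emph{selective} if for any sets $C_m\in U$ there is $D\in U$ such that $i\in C_m$ whenever $m<i$ are both in $D$. Every function on $\omega$ is then constant or injective on a set in $U$. Two ultrafilters are \emph{isomorphic} if one is the image of the other under a partial injection.

\begin{lem}[$\ZFC+\CH$]\label{l.selective}
Let $N\subseteq\omega$ be infinite, and let $\mathcal E$ be an almost disjoint family on $N$ which is infinite or empty. Given countably many ultrafilters, there is a selective ultrafilter isomorphic to none of them which contains $N$ and is disjoint from $\mathcal E$.
\end{lem}
\begin{proof}
Extend $\mathcal E$ to an infinite mad family on $N$. The subsets of $N$ having infinite intersection with infinitely many of its members form a happy family $\mathcal H$ \cite[\S0]{mathias}. That is, $\mathcal H$ is a coideal in which every decreasing sequence has a diagonalization. The usual construction from $\CH$ produces an almost decreasing $\omega_1$-sequence in $\mathcal H$ generating a selective ultrafilter. We insert one further step for each partial injection $g$ and each given ultrafilter $U'$. Split the current set into two disjoint sets in $\mathcal H$, and continue with one whose image under $g$ is not in $U'$.
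\end{proof}

\begin{dfn}
Let $R\ne\{\emptyset\}$ be a Fr\'echet tree in $V$. A \emph{frame} on $R$ is a family $(U_v)\in V$, indexed by the non-leaves $v$ of $R$, such that in $V$ the $U_v$ are pairwise non-isomorphic selective ultrafilters with $\suc_R(v)\in U_v$.

A set $N\subseteq\omega$ in $W$ is \emph{$U$-guided} if it is infinite and almost contained in every element of $U$. A full subtree $Y$ of $R$ is \emph{guided} by the frame if $\suc_Y(v)$ is $U_v$-guided for each non-leaf $v\in Y$.
\end{dfn}

Frames exist by Lemma~\ref{l.selective}, and guided trees exist because each $U_v$ is countable in $W$. Full subtrees of guided trees are guided. Note that if $N$ is $U$-guided, a set in $V$ belongs to $U$ as soon as it has infinite intersection with $N$.

\subsection{A criterion for the absence of mad families}
Fix a Fr\'echet tree $R\neq\{\emptyset\}$ and a $\sigma$-closed forcing $\PP\in W$.

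\begin{dfn}\label{d.amalg}
A $V$-definable condition $\bar p\in\PP$ \emph{amalgamates along $R$ over $V$} if the following holds for every frame on $R$ in $V$. Whenever $\mathcal S_0,\mathcal S_1$ are non-empty $V$-definable sets of pairs $(q,Y)$, with $q\le\bar p$ and $Y$ guided, there are $(q_0,Y_0)\in\mathcal S_0$ and $(q_1,Y_1)\in\mathcal S_1$ such that $q_0,q_1$ are compatible and $Y_0\cap Y_1$ contains a full subtree of $R$.
\end{dfn}

\begin{lem}\label{l.criterion}
Suppose that for every $p\in\PP$ and every real $c_0$ there are $V\ni c_0,R$ and $\bar p\le p$ which amalgamates along $R$ over $V$. Then $\PP$ forces that there is no infinite $\fin_R$-mad family.
\end{lem}
\begin{proof}
Suppose $p$ forces that $\tau$ is such a family. Extending $p$, we may assume it forces $A_l\in\tau$ for some sequence $(A_l)_{l\in\omega}$ of distinct sets. Take $V$ and $\bar p$ as in the hypothesis, so that this sequence is in $V$ and $\PP,\tau$ are $V$-definable. The set
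\[
\mathcal T=\{A\in V\mid A\subseteq\lf(R)\text{ and some }q\le\bar p\text{ forces }A\in\tau\}
\]
belongs to $V$ and contains each $A_l$. It is $\fin_R$-almost disjoint: given $A,A'\in\mathcal T$, Definition~\ref{d.amalg}, applied with any frame, yields compatible conditions forcing $A\in\tau$ and $A'\in\tau$.

Working in $V$, we now choose a particular frame. Take full subtrees $X_l$ with $\lf(X_l)\subseteq A_l$, and pairwise disjoint infinite sets $M_l\subseteq\suc_{X_l}(\emptyset)$. Using Lemma~\ref{l.selective}, choose the $U_v$ for $v\neq\emptyset$ so that $\suc_{X_l}(v)\in U_v$ whenever $v\in X_l$ and $v(0)\in M_l$. Say that $A$ is \emph{large at} a leaf $v$ if $v\in A$, and large at a non-leaf $v$ if it is large at $v\conc i$ for $U_v$-almost all $i$. By induction, the sets large at $v$ are closed under intersections and have positive sections at $v$. So the sets
\[
E_A=\{i\in\suc_R(\emptyset)\mid A\text{ is large at }\langle i\rangle\}\qquad(A\in\mathcal T)
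\]
have pairwise finite intersections. Infinitely many of them are infinite, as $M_l\subseteq E_{A_l}$. Complete the frame with an ultrafilter $U_\emptyset$ containing no $E_A$. Then no $A\in\mathcal T$ is large at $\emptyset$.

Let $Y$ be guided. Another induction shows that if $A\in V$ is not large at $v\in Y$, then the section of $A\cap\lf(Y)$ at $v$ is not positive. Hence $A\cap\lf(Y)\in\fin_R$ for all $A\in\mathcal T$.

Let $\mathcal Z$ be the set of all $A$ such that some $q\le\bar p$ forces $A\in\tau$ and $\lf(Y)\subseteq A$ for some guided $Y$. This set is $V$-definable, and it is non-empty because $\tau$ is forced to be maximal. By the previous paragraph it is disjoint from $V$, so by Facts~\ref{f.solovay}(4) it is not a singleton. Fix a leaf $v$ which lies in some element of $\mathcal Z$ but not in all of them. Let $\mathcal S_0$ consist of the pairs $(q,Y)$ witnessing $A\in\mathcal Z$ for some $A$ with $v\in A$, and define $\mathcal S_1$ likewise with $v\notin A$. Amalgamating, we obtain a condition below $p$ which puts two distinct sets with positive intersection into $\tau$. This is a contradiction.
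\end{proof}

\section{Trains and their amalgamation}\label{s.trains}

Throughout this section $T$ is a countably infinite set. We write $\ell^2$ for the real Hilbert space $\ell^2(T)$, and $B$ for the set of its non-negative vectors of norm at most $1$. The indicator functions of a set $L$ and of a point $s$ are $1_L$ and $1_s$. For non-negative functions $f,g$ on $T$ we allow $\ip fg=\sum_sf(s)g(s)$ to be infinite.

\subsection{Trains and thinness}

\begin{dfn}
A \emph{train} is a set $\x\subseteq B\setminus\{0\}$ of vectors with pairwise disjoint supports, called its \emph{blocks}. Its sum is a function $\Sigma\x\colon T\to[0,1]$. We identify a set $X\subseteq T$ with the train $\{1_s\mid s\in X\}$. The \emph{defect} of $\x$ at a non-negative $z\in\ell^2$ is
\[
\df(\x,z)=\inf_{x\in\x}\ip{\Sigma\x-x}{z},
\]
or $0$ if $\x$ is empty. We say $\x$ is \emph{thin over} a train $\w$ if $\df(\x,w)$ is finite for all $w\in\w$, and for each $\varepsilon>0$ it is less than $\varepsilon$ for all but finitely many $w\in\w$.
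\end{dfn}

Thinness says that, asymptotically, each block of $\w$ meets only one block of $\x$. It passes to subsets of $\x$. A train with one block is thin over every train. Also, $\df(\x,z)$ is finite if and only if $\ip{\Sigma\x}z$ is.

\begin{lem}\label{l.test}
Let $\Delta_0,\Delta_1,\dots\subseteq T$ be pairwise disjoint finite sets, let $\x_n$ be a train supported in $\Delta_n$, and let $\w$ be a train. Suppose that for all large $n$ and all $w\in\w$:
\begin{enumerate}[(a)]
\item if the support of $w$ meets $\bigcup_{k<n}\Delta_k$, then $\ip{\Sigma\x_n}{w}\le2^{-n}$;
\item $\df(\x_n,w)\le2^{-n}$.
\end{enumerate}
Then $\x=\bigcup_n\x_n$ is thin over $\w$.
\end{lem}
\begin{proof}
Let $n(w)$ be the least $n$ such that the support of $w$ meets $\Delta_n$; if there is none, then $\df(\x,w)=0$. The function $w\mapsto n(w)$ is finite-to-one. By (a), $\df(\x,w)$ is finite. By (a) and (b), it is at most $2^{1-n(w)}$ when $n(w)$ is large.
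\end{proof}

Condition (b) is automatic when $\x_n$ has at most one block.

Given an ultrafilter $U$ on $\omega$, call a sequence $\eta=(\eta_i)_{i\in\omega}$ in $B$ \emph{$U$-null} if $\lim_U\eta_i(s)=0$ for each $s\in T$. Equivalently, $\eta_i$ tends weakly to $0$ along $U$.

\begin{lem}[$\ZFC$]\label{l.select}
Let $U$ be selective, $\eta$ be $U$-null, and $\mathcal P$ be a countable set of trains. There are $D\in U$ and vectors $0\le\eta_i'\le\eta_i$ for $i\in D$, with pairwise disjoint supports, such that $\sum_{i\in D}\|\eta_i-\eta'_i\|<\infty$ and the non-zero $\eta'_i$ form a train thin over every element of $\mathcal P$. If every $\eta_i$ has the form $1_s$, we may take $\eta'_i=\eta_i$.
\end{lem}
\begin{proof}
List $\mathcal P$ as $\w^0,\w^1,\dots$. Choose increasing finite sets $L_i$ with union $T$ such that $\|\eta_i1_{T\setminus L_i}\|\le2^{-i}$. Let $C_m$ be the set of $i$ such that $\|\eta_i1_{L_m}\|\le2^{-m-1}$, and $\ip{\eta_i}w\le2^{-m-1}$ for each block $w$ of $\w^0,\dots,\w^m$ whose support meets $L_m$. There are finitely many such blocks, so $C_m\in U$.

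Take $D=\{i_0<i_1<\cdots\}\in U$ with $i_{n+1}\in C_{i_n}$. Put $\Delta_0=L_{i_0}$, $\Delta_{n+1}=L_{i_{n+1}}\setminus L_{i_n}$, and $\eta'_{i_n}=\eta_{i_n}1_{\Delta_n}$. The errors $\|\eta_i-\eta_i'\|$ are summable, and Lemma~\ref{l.test} applies. In the special case the errors are $0$ or $1$, so it suffices to remove finitely many points from $D$.
\end{proof}

\subsection{Free trains and markers}
For the rest of this section fix $V\ni T$ and a set of trains $\mathcal P\in V$ which is countable in $V$. Let
\[
\overline{\mathcal P}=\{\w\in V\mid\w\text{ is a train which is thin over every element of }\mathcal P\}.
\]
A train in $W$ is \emph{free} if it is thin over every element of $\overline{\mathcal P}$. All one-block trains of $V$ are in $\overline{\mathcal P}$. So if $\x$ is free, then
\begin{equation}\label{e.tame}
\ip{\Sigma\x}z<\infty\quad\text{for all non-negative }z\in\ell^2\cap V.
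\end{equation}

\begin{lem}[Marker Lemma]\label{l.marker}
Let $\x$ be free, let $U$ be a selective ultrafilter of $V$, and let $N$ be $U$-guided. There are an infinite $N'\subseteq N$ and a function $m$ on $N'$, which is either identically $0$ or an injection into $\x$, such that
\[
\lim_{i\in N'}\ip{\Sigma\x-m(i)}{\eta_i}=0\quad\text{for every $U$-null }\eta\in V.
\]
If $\x$ is a subset of $T$ and $m\neq0$, we may also require $m(i)=1_{t(i)}$ for all $i\in N'$, where $t\colon\omega\to T$ is in $V$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{e.defect}
\lim_{i\in N}\df(\x,\eta_i)=0\quad\text{for every $U$-null }\eta\in V.
\end{equation}
Apply Lemma~\ref{l.select} in $V$. The resulting train is in $\overline{\mathcal P}$, so $\df(\x,\eta'_i)\to0$ along $D$. By \eqref{e.tame} for $z=\sum_{i\in D}(\eta_i-\eta'_i)$, also $\ip{\Sigma\x}{\eta_i-\eta_i'}\to0$ along $D$. Since $\df(\x,\eta_i)$ is at most the sum of these two quantities and $N$ is almost contained in $D$, \eqref{e.defect} follows.

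If $m=0$ and $N'=N$ do not work, there are a $U$-null $\eta\in V$, a rational $\varepsilon>0$ and an infinite $N'\subseteq N$ on which $\ip{\Sigma\x}{\eta_i}>2\varepsilon$ and $\df(\x,\eta_i)<\varepsilon$. So for $i\in N'$ there is $m(i)\in\x$ with $\ip{m(i)}{\eta_i}>\varepsilon$. Along $N$ the $\eta_i$ tend to $0$ coordinatewise, hence weakly. Thus $m$ is finite-to-one, and we shrink $N'$ to make it injective.

Let $\xi\in V$ be any $U$-null sequence and put $\xi'=(\eta+\xi)/2$. For every block $x\ne m(i)$ we have $\ip{\Sigma\x-x}{\xi'_i}>\varepsilon/2$. Hence, by \eqref{e.defect}, $\df(\x,\xi'_i)=\ip{\Sigma\x-m(i)}{\xi'_i}$ for all large $i\in N'$. This tends to $0$, and therefore so does $\ip{\Sigma\x-m(i)}{\xi_i}$.

Finally, if $\x$ is a set, then $m(i)=1_s$ for one of the at most $\varepsilon^{-2}$ points $s$ with $\eta_i(s)>\varepsilon$. Fix a linear order of $T$ in $V$, and shrink $N'$ so that $s$ is always the $k$-th of these points, for one fixed $k$. This defines $t\in V$.
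\end{proof}

Now fix also a Fr\'echet tree $R\ne\{\emptyset\}$ and a frame $(U_v)$ on $R$, both in $V$.

\begin{dfn}
A \emph{marked system} consists of a guided tree $Y$, free trains $\x^j$ for $j\in\omega$, and functions $m^j\colon Y\to\x^j\cup\{0\}$, the \emph{markers}, such that for all $j$:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $m^j$ takes each non-zero value at most once;
\item\label{M2} for each non-leaf $u\in Y$ and each $U_u$-null $\eta\in V$,
\[
\lim_{i\in\suc_Y(u)}\ip{\Sigma\x^j-m^j(u\conc i)}{\eta_i}=0.
\]
\end{enumerate}
\end{dfn}

We can now state the main technical theorem.

\begin{thm}[Amalgamation Theorem]\label{t.amalg}
Let $\mathcal M_0,\mathcal M_1$ be non-empty $V$-definable sets of marked systems. There are systems $(Y_e,(\x^j_e)_j,(m^j_e)_j)\in\mathcal M_e$ for $e=0,1$, and a full subtree $F\subseteq Y_0\cap Y_1$ of $R$, such that for all $j,k$,
\begin{equation}\label{e.amalg}
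\sum\ip x{x'}<\infty,
\end{equation}
where the sum is over all $(x,x')\in\x^j_0\times\x^k_1$ not of the form $(m_0^j(v),m_1^k(v))$ with $v\in F$. Consequently:
\begin{enumerate}[(i)]
\item $\x_0^j$ and $\x_1^k$ are thin over each other;
\item if both are subsets of $T$, then all but finitely many points $s$ of their intersection satisfy $1_s=m_0^j(v)=m_1^k(v)$ for some $v\in F$.
\end{enumerate}
\end{thm}

Item (ii) is immediate from \eqref{e.amalg}. For (i), note that by \ref{M1} each block $x'$ occurs in at most one omitted pair. So $\sum_{x'\in\x_1^k}\df(\x_0^j,x')<\infty$, and symmetrically. It remains to prove \eqref{e.amalg}.

\subsection{Barycenters}
In this subsection we work in $V$, with a complete Boolean algebra $\mathbb B$. Conditions are its non-zero elements. Let $r$ be a condition, and let $\zeta=(\zeta^1,\dots,\zeta^d)$ be names for functions $T\to[0,1]$. Assume $r$ forces $\ip{\zeta^k}z<\infty$ for all $k$ and all non-negative $z\in\ell^2$ of the ground model. Then for $z\in(\ell^2)^d$ the expression $\ip\zeta z=\sum_k\ip{\zeta^k}{z^k}$ names a real number.

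\begin{dfn}
A vector $b\in(\ell^2)^d$ is a \emph{barycenter of $\zeta$ below $r$} if for all $z\in(\ell^2)^d$ and $\gamma\in\mathbb R$,
\[
r\Vdash\ip\zeta z\ge\gamma\quad\Longrightarrow\quad\ip bz\ge\gamma.
\]
\end{dfn}

In other words, $b$ satisfies every ground model linear inequality which $r$ forces about $\zeta$.

\begin{facts}\label{f.bary}\
\begin{enumerate}
\item The barycenters below $r$ form a weakly closed set, which contains the barycenters below any $r'\le r$. The notion is preserved when the same linear combinations are taken of the components of $\zeta$ and of $b$.
\item If $b$ is a barycenter below $r$ and $\ip bz<\gamma$, then some $r'\le r$ forces $\ip\zeta z<\gamma$.
\item Let $Q\subseteq(\ell^2)^d$ be non-empty, convex and weakly compact. If $Q$ contains no barycenter below $r$, then for some $z$, the condition $r$ forces $\ip\zeta z>\max_{b\in Q}\ip bz$.
\end{enumerate}
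\end{facts}
\begin{proof}
Only (3) needs an argument. By compactness there are finitely many inequalities $\ip\zeta{z_k}\ge\gamma_k$ forced by $r$ such that each $b\in Q$ violates one of them. So the compact convex set $\{(\ip b{z_k})_k\mid b\in Q\}$ is disjoint from $\prod_k[\gamma_k,\infty)$. A functional strictly separating them, larger on the second set, has non-negative coefficients $\mu_k$. Take $z=\sum_k\mu_kz_k$.
\end{proof}

Suppose now that $r^*$ forces $(\dot Y,(\dot\x^j)_j,(\dot m^j)_j)$ to be a marked system. Let $\theta^j$ name $\Sigma\dot\x^j$. For $v\in R$ let $m^j_v$ name $\dot m^j(v)$ if $v\in\dot Y$, and $0$ otherwise. For $a\in\omega$ and finite $F\subseteq R$, consider the tuple
\[
\zeta(a,F)=(\theta^j,\ m^j_v)_{j<a,\ v\in F}.
\]
By \eqref{e.tame} it makes sense to speak of its barycenters below any $r\le r^*$. We write their components as $b^j$ and $b^j_v$. The corresponding inequalities being forced, every barycenter satisfies
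\begin{equation}\label{e.bounds}
b^j_v\in B,\qquad\sum_{v\in F}b^j_v\le b^j\le1.
\end{equation}

The next lemma says that a new node can be put into $\dot Y$ in such a way that, apart from its markers, almost no mass escapes to infinity.

\begin{lem}\label{l.tight}
Let $r\le r^*$ force $u\in\dot Y$, where $u$ is not a leaf of $R$. Let $a\ge1$, let $F\subseteq R$ be finite, and let $\varepsilon>0$. There is a finite $L\subseteq T$ such that the following holds for $U_u$-almost all $i$. The Boolean value $r[i]=r\wedge[\![u\conc i\in\dot Y]\!]$ is non-zero, and there is a barycenter $b$ of $\zeta(a,F\cup\{u\conc i\})$ below $r[i]$ with
\[
\|(b^j-b^j_{u\conc i})1_{T\setminus L}\|\le\varepsilon\quad\text{for all }j<a.
\]
\end{lem}
\begin{proof}
Since $\dot Y$ is forced to be guided, $r[i]\ne0$ for $U_u$-almost all $i$. Fix such an $i$ and a finite $L$, and suppose there is no $b$ as required. Replace each component $\theta^j$ of the tuple by $\rho^j_i=\theta^j-m^j_{u\conc i}$. Let
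\[
Q_L=\{y\in\ell^2\mid y\ge0,\ y\le1\text{ on }L,\ \|y1_{T\setminus L}\|\le\varepsilon\},
\]
and let $Q$ be the product of a copy of $Q_L$ for each $\rho^j_i$ and a copy of $B$ for each marker. Then $Q$ contains no barycenter of the modified tuple below $r[i]$. Take $z=(z^j,z^j_v)$ as in Facts~\ref{f.bary}(3), and put $\eta^j=(z^j)^+1_{T\setminus L}$. We have
\[
\max_{b\in Q}\ip bz=\sum_j\sum_{s\in L}z^j(s)^+ +\sum_{j,v}\|(z^j_v)^+\|+\varepsilon\sum_j\|\eta^j\|.
\]
The first term on the right bounds the contribution of the $\rho^j_i$ on $L$, and the second bounds that of the markers. Hence $r[i]$ forces $\sum_j\ip{\rho^j_i}{\eta^j}>\varepsilon\sum_j\|\eta^j\|$. In particular not all $\eta^j$ vanish. After scaling, we have vectors $\eta^j\in B$, vanishing on $L$, with
\begin{equation}\label{e.escape}
r[i]\Vdash\sum_{j<a}\ip{\rho^j_i}{\eta^j}>\varepsilon.
\end{equation}

Suppose the lemma fails, and let $L_n$ be increasing finite sets with union $T$. For each $n$, the set $C_n$ of those $i$ for which $r[i]\ne0$ and no $b$ exists for $L_n$ is in $U_u$. For $i\in C_0$, let $n(i)$ be the largest $n\le i$ with $i\in C_n$, and choose $\eta^j_i$ vanishing on $L_{n(i)}$ as in \eqref{e.escape}. Put $\eta^j_i=0$ for $i\notin C_0$. Since $n(i)\to\infty$ along $U_u$, each sequence $(\eta^j_i)_i$ is $U_u$-null. But $r$ forces $\sum_j\ip{\rho^j_i}{\eta_i^j}>\varepsilon$ for all $i$ in the infinite set $C_0\cap\suc_{\dot Y}(u)$. This contradicts \ref{M2}.
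\end{proof}

\subsection{The proof of Theorem~\ref{t.amalg}}
A marked system is coded by a real. By Facts~\ref{f.solovay} there are $\lambda<\kappa$ and, for $e=0,1$, a condition $r^*_e$ and names in the completion $\mathbb B\in V$ of $\Coll(\omega,\lambda)$, such that every $V$-generic filter in $W$ containing $r^*_e$ interprets these names as an element of $\mathcal M_e$. Being a marked system is absolute between $V[H]$ and $W$, so the previous subsection applies. We distinguish the two systems of names by the subscript $e$. In $W$, list the dense open subsets of $\mathbb B$ which lie in $V$ as $\mathcal D_0,\mathcal D_1,\dots$.

We recursively choose weights $0<\delta_j\le2^{-j-1}$. Once $\delta_j$ is chosen for $j<a$, define
\[
K_{a,F}(b,b')=\sum_{j,k<a}\delta_j\delta_k\Bigl(\ip{b^j}{b'^k}-\sum_{v\in F}\ip{b^j_v}{b'^k_v}\Bigr).
\]
This is a bounded bilinear form; we ignore any components of its arguments which it does not mention. At stage $a$ of the recursion we will have a finite subtree $F_a$ of $R$, and for $e=0,1$ a condition $r_e\le r_e^*$ forcing $F_a\subseteq\dot Y_e$ and a barycenter $b_e$ of $\zeta_e(a,F_a)$ below $r_e$, such that
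\begin{equation}\label{e.inv}
K_{a,F_a}(b_0,b_1)<1.
\end{equation}
We begin with $F_0=\{\emptyset\}$, $r_e=r^*_e$, and empty tuples. Each step takes place in $V$.

\medskip\noindent\emph{The step from $a$ to $a+1$.}
A bookkeeping device gives us a node $u\in F_a$ which is not a leaf of $R$. Write $U=U_u$ and $K=K_{a,F_a}$. Choose $0<\varepsilon\le1$ and $K(b_0,b_1)<\gamma<\gamma'<1-12\varepsilon$.

By Facts~\ref{f.bary}(2) there is $r_0'\le r_0$ in $\mathcal D_a$ forcing $K(\zeta_0(a,F_a),b_1)<\gamma$. Apply Lemma~\ref{l.tight} to $r'_0$, $u$, $a+1$, $F_a$ and $\varepsilon$. For $U$-almost all $i$ we get a barycenter $b_0(i)$ of $\zeta_0(a+1,F_a\cup\{u\conc i\})$ below $r'_0[i]$. By \eqref{e.bounds} and the lemma, the norms of these barycenters are bounded. So their restrictions to the components of $\zeta_0(a,F_a)$ have a weak $U$-limit $b_0'$. This limit is a barycenter below $r_0'$, whence $K(b_0',b_1)\le\gamma$.

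Now do the same on the other side. Take $r'_1\le r_1$ in $\mathcal D_a$ forcing $K(b_0',\zeta_1(a,F_a))<\gamma'$, and obtain $b_1(i)$ and $b_1'$ in the same way. Then $K(b_0',b_1')\le\gamma'$. We claim that
\begin{equation}\label{e.limit}
\lim_UK_{a,F_a\cup\{u\conc i\}}(b_0(i),b_1(i))\le K(b_0',b_1')+12\varepsilon.
\end{equation}
To see this, put
\[
f_e(i)=\sum_{j<a}\delta_jb^j_{e,u\conc i}(i),\quad
d_e(i)=\sum_{j<a}\delta_jb^j_e(i)-f_e(i),\quad
g_{e,v}(i)=\sum_{j<a}\delta_jb^j_{e,v}(i),
\]
and let $f_e,d_e,g_{e,v}$ be their weak $U$-limits. All these vectors are non-negative. For $u\conc i\notin F_a$, the expression under the limit in \eqref{e.limit} is
\begin{multline*}
\ip{d_0(i)}{d_1(i)}+\ip{d_0(i)}{f_1(i)}+\ip{f_0(i)}{d_1(i)}\\
-\sum_{v\in F_a}\ip{g_{0,v}(i)}{g_{1,v}(i)}.
\end{multline*}
The term $\ip{f_0(i)}{f_1(i)}$ has cancelled, which is the point of the definition of $K$. On the other hand,
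\[
K(b_0',b_1')=\ip{d_0+f_0}{d_1+f_1}-\sum_{v\in F_a}\ip{g_{0,v}}{g_{1,v}}.
\]
Outside a fixed finite set, $d_e(i)$ has norm at most $\varepsilon$. Hence $\lim_U\|d_e(i)-d_e\|\le2\varepsilon$. Also $\|f_e(i)-f_e\|\le2$. Recall that for bounded, weakly convergent $y_i\to y$ and $y_i'\to y'$ we have $\lim\ip{y_i}{y_i'}=\ip y{y'}+\lim\ip{y_i-y}{y_i'-y'}$. So the limit of the first three terms is at most
\[
\ip{d_0}{d_1}+\ip{d_0}{f_1}+\ip{f_0}{d_1}+4\varepsilon^2+8\varepsilon\le\ip{d_0+f_0}{d_1+f_1}+12\varepsilon.
\]
By Fatou's lemma, $\lim_U\ip{g_{0,v}(i)}{g_{1,v}(i)}\ge\ip{g_{0,v}}{g_{1,v}}$. This proves \eqref{e.limit}.

We can therefore fix $i$ with $u\conc i\notin F_a$ for which both $b_e(i)$ are defined and $K_{a,F_a\cup\{u\conc i\}}(b_0(i),b_1(i))<1$. Put $F_{a+1}=F_a\cup\{u\conc i\}$, and take $r'_e[i]$ and $b_e(i)$ as the new conditions and barycenters. Finally choose $\delta_a$ so small that \eqref{e.inv} holds at stage $a+1$.

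\medskip\noindent\emph{The limit.}
The conditions on side $e$ generate a $V$-generic filter $H_e$, which yields a system in $\mathcal M_e$. We arrange the bookkeeping so that each node of $F=\bigcup_aF_a$ which is not a leaf of $R$ is treated infinitely often. Then $F$ is a full subtree of $R$ contained in $Y_0\cap Y_1$.

Fix $j,k$. For $a>j,k$ and $s\in T$ define, using the barycenters of stage $a$,
\[
\chi_a(s)=b_0^j(s)b_1^k(s)-\sum_{v\in F_a}b^j_{0,v}(s)b^k_{1,v}(s).
\]
By \eqref{e.bounds} this is non-negative, as are the analogous terms for all other pairs of indices. So \eqref{e.inv} gives $\sum_s\chi_a(s)<(\delta_j\delta_k)^{-1}$.

For a fixed $s$, the filters $H_e$ decide the values at $s$ of the trains and of each marker to any given accuracy, and the barycenters obey these decisions. Moreover, by \ref{M1}, some condition in $H_0$ forces $m^j_{0,v}(s)=0$ for all $v$ other than one specified node. Hence $\chi_a(s)$ converges to
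\[
\chi(s)=\Sigma\x^j_0(s)\,\Sigma\x^k_1(s)-\sum_{v\in F}m_0^j(v)(s)\,m_1^k(v)(s).
\]
By Fatou's lemma $\sum_s\chi(s)\le(\delta_j\delta_k)^{-1}$, and $\sum_s\chi(s)$ is exactly the sum in \eqref{e.amalg}. \qed

\section{The two-dimensional case}\label{s.2D}

We derive Theorem~\ref{t.main1} from a statement about a wider class of ideals. Recall that an ideal is \emph{tall} if every infinite set has an infinite subset in the ideal. Our ideals contain all finite sets.

\begin{thm}\label{t.tall}
In $W$, let $\mathcal I$ be a tall ideal on a countable set $T$ for which there is an infinite $\mathcal I$-almost disjoint family. Suppose that
\begin{enumerate}[label=$(\dagger)$]
\item\label{dagger} given countably many trains, every positive set has a positive subset which is thin over all of them.
\end{enumerate}
Then some $\sigma$-closed extension of $W$ has an infinite $\mathcal I$-mad family but no infinite mad family.
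\end{thm}

\subsection{The forcing}
A condition is a pair $p=(\mathcal A_p,\mathcal P_p)$, where $\mathcal A_p$ is a countably infinite $\mathcal I$-almost disjoint family and $\mathcal P_p$ is a countable set of trains. We call the elements of $\mathcal A_p$ the \emph{members} of $p$. Let $q\le p$ if $\mathcal A_q\supseteq\mathcal A_p$, $\mathcal P_q\supseteq\mathcal P_p$, and every new member and every new train of $q$ is thin over every train in $\mathcal P_p$.

This relation is transitive, and the coordinatewise union of a decreasing $\omega$-sequence is a lower bound for it. If a positive set $Z$ is $\mathcal I$-almost disjoint from all members of $p$, then by \ref{dagger} we can extend $p$ by adding a subset of $Z$ as a member. As no reals are added, the members of the conditions in a generic filter form an infinite $\mathcal I$-mad family.

\subsection{The proof of Theorem~\ref{t.tall}}
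We verify the hypothesis of Lemma~\ref{l.criterion} for $R=T_1$. Given $p$ and $c_0$, take $V$ containing $c_0$, $T$ and an enumeration of $p$, and such that $\mathcal I$ is $V$-definable. We use \S\ref{s.trains} with $\mathcal P=\mathcal P_p$. Put
\[
\bar p=(\mathcal A_p,\ \mathcal P_p\cup\overline{\mathcal P_p}).
\]
This is a condition by Facts~\ref{f.solovay}(1), and $\bar p\le p$. Fix a frame, which here is a single ultrafilter, and sets $\mathcal S_0,\mathcal S_1$ as in Definition~\ref{d.amalg}.

Let $(q,Y^0)\in\mathcal S_e$. List the members and trains of $q$ which are new over $\bar p$ as $\x^0,\x^1,\dots$, padding with empty trains. They are all free. Applying Lemma~\ref{l.marker} to each in turn, we get infinite sets $\suc_{Y^0}(\emptyset)\supseteq N^0\supseteq N^1\supseteq\cdots$ and functions $\bar m^j$ on $N^j$. When $\x^j$ is a member, we use tallness to shrink $N^j$ at once so that $\{s\mid1_s\in\bar m^j[N^j]\}\in\mathcal I$. Choose $i_0<i_1<\cdots$ with $i_a\in N^a$, and let $Y$ consist of $\emptyset$ and the nodes $\langle i_a\rangle$. Put $m^j(\langle i_a\rangle)=\bar m^j(i_a)$ for $a\ge j$, and let $m^j$ vanish elsewhere. We have obtained a marked system in which the markers of each member form a set in $\mathcal I$.

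Let $\mathcal M_e$ be the set of all marked systems which arise in this way from an element of $\mathcal S_e$. Theorem~\ref{t.amalg} provides two such systems, arising from $(q_e,Y^0_e)\in\mathcal S_e$ say, such that $Y^0_0\cap Y^0_1$ contains a full subtree. By (ii), any new member of $q_0$ and any new member of $q_1$ intersect in a set in $\mathcal I$. So the coordinatewise union of $q_0$ and $q_1$ is a condition. Each new member or train on one side is thin over the trains of $\bar p$, since $q_e\le\bar p$, and over the new trains of the other side, by (i). Thus the union extends both $q_0$ and $q_1$. \qed

\subsection{The proof of Theorem~\ref{t.main1}}
An inaccessible cardinal remains inaccessible in $L$, so we may form $W$. Recall that $\ED$ consists of the subsets of $\omega^2$ in which the sizes of the columns are eventually bounded by a finite number, and that $\EDf$ is its restriction to $\{(n,k)\mid k\le n\}$. An infinite $\EDf$-mad family becomes an $\ED$-mad family when we add the complement of this triangle. The ideals $\fin^2$ and $\EDf$ are tall, and partitioning the set of columns gives infinite almost disjoint families. So it is enough to check \ref{dagger} for these two ideals.

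Let $Z$ be positive and let $\w^0,\w^1,\dots$ be trains. We choose pairwise disjoint finite sets $\Delta_n\subseteq Z$ such that $\x_n=\Delta_n$ satisfies (a) and (b) of Lemma~\ref{l.test} for each $\w^j$ with $j<n$. Condition (a) concerns only finitely many vectors in $\ell^2$ at each step.

For $\fin^2$, let each $\Delta_n$ be a singleton, and visit every infinite column of $Z$ infinitely often. We obtain (a) by going far enough up the prescribed column.

For $\EDf$, we let $\Delta_n$ consist of $n$ points of one column. Choose a column in which $Z$ has very many points, and which lies so far out that any $n$ of its points satisfy (a). For each $j<n$ in turn, pass to a large subset which either meets the support of each block of $\w^j$ at most once, or is contained in the support of a single block $w$. In the second case discard the at most $n^24^n$ points at which $w>2^{-n}/n$. Any $n$ of the remaining points satisfy (b).

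In both cases $\bigcup_n\Delta_n$ is positive and thin over every $\w^j$. \qed

\section{The general case}\label{s.general}

We now prove the following, from which Theorem~\ref{t.main2} will follow at once.

\begin{thm}\label{t.general}
In $W$, let $1\le\alpha<\omega_1$. There is a $\sigma$-closed forcing $\PP_\alpha$ which adds an infinite $\fin^\alpha$-mad family, and which forces that there is no infinite $\fin_R$-mad family for any Fr\'echet tree $R\ne\{\emptyset\}$ of rank less than $\alpha$.
\end{thm}

Two changes to \S\ref{s.2D} are needed. First, a member will be a whole tree, whose inner nodes are subject to the promises just as its leaves are. Second, we must prevent different nodes of $R$ from sending markers into the children of one and the same node of a member. This is the purpose of the forks defined below.

\subsection{The forcing}
Let $T=T_\alpha$. Trains now live on the set of all nodes of $T$. A \emph{fork} is a pair $(E,E')$ of disjoint subsets of $T$, its \emph{halves}.

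\begin{dfn}
A condition in $\PP_\alpha$ is a triple $p=(\mathcal A_p,\mathcal P_p,\mathcal F_p)$. Here $\mathcal A_p$ is a countably infinite set of full subtrees of $T$, the \emph{members}, whose sets of leaves are $\fin^\alpha$-almost disjoint; $\mathcal P_p$ is a countable set of trains; and $\mathcal F_p$ is a countable set of forks. Let $q\le p$ if $q$ contains $p$ coordinatewise and:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} every new member, every new train, and each half of every new fork is thin over every train in $\mathcal P_p$;
\item\label{P2} for every new member $X$, every $s\in X$ and every $(E,E')\in\mathcal F_p$, the set $\ch_X(s)$ has finite intersection with $E$ or with $E'$.
\end{enumerate}
\end{dfn}

As before, this is a $\sigma$-closed partial order.

\begin{lem}\label{l.generic}
$\PP_\alpha$ adds an infinite $\fin^\alpha$-mad family.
\end{lem}
\begin{proof}
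It suffices to show that for each condition $p$, every full subtree $Z$ of $T$ has a full subtree $X$ satisfying \ref{P1} and \ref{P2}. For each non-leaf $s\in Z$, diagonalize to find an infinite $C_s\subseteq\ch_Z(s)$ which has finite intersection with one half of each fork of $p$. Now build $X$ one node at a time, starting from the root, and give each chosen non-leaf $s$ infinitely many children from $C_s$. Each new node is picked from an infinite set. So we can meet condition (a) of Lemma~\ref{l.test} for the first $n$ trains of $p$ at step $n$.
\end{proof}

For the proof of Theorem~\ref{t.general}, fix a Fr\'echet tree $R$ of rank $\beta$, where $1\le\beta<\alpha$. Given $p\in\PP_\alpha$ and a real $c_0$, take $V$ containing $c_0$, $T$, $R$ and an enumeration of $p$. We again use \S\ref{s.trains} with $\mathcal P=\mathcal P_p$. Let $\bar p\le p$ be obtained by adding to $p$ all trains in $\overline{\mathcal P_p}$ and all forks both of whose halves are in $\overline{\mathcal P_p}$. Fix a frame $(U_v)$ on $R$ in $V$.

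\subsection{The pruning lemma}

\begin{lem}\label{l.prune}
Let $q\le\bar p$ and let $Y^0$ be guided. List as $\x^0,\x^1,\dots$ the members, the trains, and the halves of the forks of $q$ which are new over $\bar p$, padding with empty trains. There are $Y\subseteq Y^0$ and markers $m^j$, with $m^j(\emptyset)=0$, which make this list a marked system with the following properties.
\begin{enumerate}[(a)]
\item Let $\x^j$ be a member or a half of a fork, and let $u\in Y$ be a non-leaf. Either $m^j$ vanishes on $\ch_Y(u)$, or there is $t^j_u\in V$ such that $m^j(u\conc i)=1_{t^j_u(i)}$ for all but finitely many $i\in\suc_Y(u)$.
\item If $\x^j$ is a member, there is an injective partial function $\pi^j$ from $Y$ to $\x^j$ such that whenever $m^j(u\conc i)=1_s$, the node $s$ is a child of $\pi^j(u)$.
\item If moreover $m^j(v)=1_{\pi^j(u)}$, then $u=v$.
\end{enumerate}
\end{lem}
\begin{proof}
All $\x^j$ are free by \ref{P1}. For each non-leaf $u\in Y^0$, apply Lemma~\ref{l.marker} to $\x^0,\x^1,\dots$ in turn. This gives infinite sets $\suc_{Y^0}(u)\supseteq N^0_u\supseteq N^1_u\supseteq\cdots$ and functions $\bar m^j_u$ on $N^j_u$. If $\x^j$ is a subset of $T$ and $\bar m^j_u\ne0$, we also have $t^j_u\in V$, injective on $N^j_u$, with $\bar m^j_u(i)=1_{t^j_u(i)}$.

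\medskip\noindent\emph{The parents.}
Suppose $\x^j$ is a member $X$ and $\bar m^j_u\neq0$. Let $s_i$ be the parent of $t^j_u(i)$, or the root if there is no parent. When choosing $N^j_u$, we shrink it so that $t^j_u(i)\neq\emptyset$ on it and so that $i\mapsto s_i$ is constant or injective on it. It cannot be injective. For then the sequence $\eta_i=1_{s_i}$, which is in $V$, would be $U_u$-null, whereas $s_i\in X$ gives $\ip{\Sigma X-\bar m^j_u(i)}{\eta_i}=1$ for all $i\in N^j_u$. Let $\pi^j(u)$ be the constant value.

We claim that $\pi^j$ is injective. Suppose $\pi^j(u)=\pi^j(u')=s$ with $u\ne u'$, and write $t=t^j_u$, $t'=t^j_{u'}$. As $t$ is injective on a $U_u$-guided set, it is not constant on any set in $U_u$, and so it is injective on a set in $U_u$. The same goes for $t'$ and $U_{u'}$. These two ultrafilters are not isomorphic, so their images under $t$ and $t'$ differ. Thus there are $D\in U_u$ and $D'\in U_{u'}$ with $t[D]\cap t'[D']=\emptyset$. The sequences $(1_{t(i)})_i$ and $(1_{t'(i)})_i$ are null for the respective ultrafilters. By Lemma~\ref{l.select} we can shrink $D,D'$ in $V$ so that $t[D],t'[D']\in\overline{\mathcal P_p}$. Then $(t[D],t'[D'])$ is a fork of $\bar p$. But $\ch_X(s)$ contains $t[N^j_u]$ and $t'[N^j_{u'}]$, so it has infinite intersection with both halves. This contradicts \ref{P2}.

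\medskip\noindent\emph{The tree.}
We build $Y=\{v_0,v_1,\dots\}$, starting with $v_0=\emptyset$. At step $a\ge1$ a bookkeeping device provides a previously chosen non-leaf $u$, each such node being provided infinitely often. We choose a new node $v_a=u\conc i$ with $i\in N^a_u$. We put $m^j(v_a)=\bar m^j_u(i)$ for $j\le a$, and $m^j(v_a)=0$ for $j>a$. For all $j\le a$ and $b<a$ we require:
\begin{itemize}
\item $m^j(v_a)\neq m^j(v_b)$, unless both are $0$;
\item if $\x^j$ is a member, then $m^j(v_a)\ne1_{\pi^j(v_b)}$ and $m^j(v_b)\ne1_{\pi^j(v_a)}$, whenever these are defined.
\end{itemize}
The functions $\pi^j$ and the non-zero $\bar m^j_u$ are injective, so this excludes only finitely many $i$.

The first requirement gives \ref{M1}. For fixed $j$ and $u$, all but finitely many children of $u$ are added at steps $a\ge j$, which gives \ref{M2} and (a). Item (b) holds by the choice of $\pi^j$. For (c), suppose $m^j(v_a)=1_{\pi^j(v_b)}$ with $a\ne b$. Then $j\le a$, so the second requirement is violated at step $\max(a,b)$.
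\end{proof}

\subsection{The proof of Theorem~\ref{t.general}}
By Lemmas~\ref{l.criterion} and~\ref{l.generic}, it remains to show that $\bar p$ amalgamates along $R$ over $V$. Let $\mathcal S_0,\mathcal S_1$ be as in Definition~\ref{d.amalg}. Let $\mathcal M_e$ be the set of marked systems satisfying the conclusion of Lemma~\ref{l.prune} for some $(q,Y^0)\in\mathcal S_e$. Theorem~\ref{t.amalg} gives two such systems, coming from conditions $q_0$ and $q_1$, and a full subtree $F\subseteq Y_0\cap Y_1$.

We show that the coordinatewise union of $q_0$ and $q_1$ is a condition extending both. Requirement \ref{P1} follows from $q_e\le\bar p$ and Theorem~\ref{t.amalg}(i). Requirement \ref{P2} for the forks of $\bar p$ follows from $q_e\le\bar p$. Two points are left.

\medskip\noindent\emph{The members are almost disjoint.}
Let $X=\x_0^j$ and $X'=\x_1^k$ be new members of $q_0$ and $q_1$. Suppose $\lf(X)\cap\lf(X')$ is positive, so that $X\cap X'$ contains a full subtree $C$ of $T$. By Theorem~\ref{t.amalg}(ii), all but finitely many nodes of $C$ are markers of $X$. After removing finitely many children of the root together with their descendants, we may assume that each $s\in C\setminus\{\emptyset\}$ satisfies $1_s=m_0^j(\varphi(s))$ for some $\varphi(s)\in Y_0\setminus\{\emptyset\}$.

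Let $s\in C\setminus\{\emptyset\}$ and $s'\in\ch_C(s)$, and let $u$ be the parent of $\varphi(s')$. By Lemma~\ref{l.prune}(b), $\pi_0^j(u)=s$. By (c), it follows that $u=\varphi(s)$. So $\varphi$ sends children to children, and by induction
\[
\rk_C(s)\le\rk_R(\varphi(s))<\beta\quad\text{for all }s\in C\setminus\{\emptyset\}.
\]
Hence $C$ has rank at most $\beta<\alpha$. This is impossible for a full subtree of $T_\alpha$.

\medskip\noindent\emph{The new forks are respected.}
By symmetry, consider a new member $X=\x_0^j$ of $q_0$ and a new fork $(E,E')=(\x_1^k,\x_1^{k'})$ of $q_1$. Suppose $\ch_X(s)$ has infinite intersection with both halves. By Theorem~\ref{t.amalg}(ii), all but finitely many points of $\ch_X(s)\cap E$ are common markers of $X$ and $E$ at nodes of $F$, and likewise for $E'$. By Lemma~\ref{l.prune}(b), all these nodes are children of the unique $u$ with $\pi_0^j(u)=s$.

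So by Lemma~\ref{l.prune}(a), the equation $t^j_{0,u}(i)=t^k_{1,u}(i)$ holds for infinitely many $i\in\suc_F(u)$. Both functions are in $V$ and $\suc_F(u)$ is $U_u$-guided, so the equation holds for $U_u$-almost all $i$. The same is true with $k'$ in place of $k$. Thus $t^k_{1,u}(i)=t^{k'}_{1,u}(i)$ for all but finitely many $i\in\suc_{Y_1}(u)$. But for all but finitely many such $i$, the left side is in $E$ and the right side is in $E'$. This contradicts $E\cap E'=\emptyset$. \qed

\subsection{Corollaries}

\begin{proof}[Proof of Theorem~\ref{t.main2}]
Force with $\PP_\alpha$ over $W$. The extension satisfies $\ZF+\DC$ and has the same Fr\'echet trees as $W$. It contains an infinite $\fin^\alpha$-mad family, and hence, by Lemma~\ref{l.up}, an infinite $\mathcal I$-mad family whenever $\dim\mathcal I\ge\alpha$. If $\mathcal I=\fin_R$ has dimension less than $\alpha$, then $R^-$ has rank less than $\alpha$. By Theorem~\ref{t.general} there is no infinite $\fin_{R^-}$-mad family, and so no infinite $\mathcal I$-mad family.
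\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.intro}]
Item (1) is Lemma~\ref{l.up}. For (2), apply Theorem~\ref{t.main2} with $\alpha=\dim\mathcal I$.
\end{proof}

By Lemma~\ref{l.up}, the dimensions in which an infinite mad family exists always form a final segment of $[1,\omega_1)$. Theorem~\ref{t.main2} realizes every non-empty final segment, and $W$ itself realizes the empty one \cite{hst,st}.

Two questions remain. We do not know whether the inaccessible cardinal can be eliminated from Theorems~\ref{t.main1} and~\ref{t.main2}. Nor does our method decide the question from \cite{survey} of whether $\mathfrak a_2<\mathfrak a$ is consistent with $\ZFC$.

\end{document}
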